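\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\epsilon}{\varepsilon}\renewcommand{\phi}{\varphi}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}\newcommand{\fN}{\mathfrak N}\newcommand{\fS}{\mathfrak S}
\newcommand{\NN}{\mathbb N}\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\bi}{\boldsymbol i}\newcommand{\bj}{\boldsymbol j}
\newcommand{\ba}{\boldsymbol a}\newcommand{\bb}{\boldsymbol b}
\newcommand{\dimH}{\dim_{\mathcal H}}
\DeclareMathOperator{\gain}{gain}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
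\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{coro}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Shrinking targets with arbitrary linear parts]{Recurrence to shrinking targets on typical self-affine fractals with arbitrary linear parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the Hausdorff dimension of the set of points that recur to an arbitrary sequence of cylinder targets on a typical self-affine fractal, with no multiplicativity, irreducibility or complete reducibility assumption on the linear parts. The pressure formula of Koivusalo and Ram\'irez is false in this generality, already for triangular matrices in the plane. We give the formula that replaces it.
\end{abstract}

\maketitle

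\section{Introduction}

Let $(X,F)$ be a dynamical system and let $\cB=(B_k)$ be a sequence of subsets of $X$. The {\bf shrinking target problem} asks how large the recurring set
\[
R(\cB)=\{x\in X: F^k(x)\in B_k\text{ for infinitely many }k\}
\]
is. Since the work of Hill and Velani \cite{HV}, its Hausdorff dimension has been identified as the zero of a pressure function in many conformal systems; see the survey \cite{HHL}.

We work on the {\bf self-affine fractal} $E_{\ba}=\bigcup_{i=1}^m f_i(E_{\ba})$, where $f_i=T_i+a_i$, the $T_i$ are invertible linear contractions of $\RR^d$, and $\ba=(a_1,\dots,a_m)\in\RR^{dm}$. When the pieces $f_i(E_{\ba})$ are disjoint, the maps $f_i^{-1}$ define the dynamics. Following Falconer \cite{Fal} and Solomyak \cite{Sol}, we fix linear parts of norm less than $1/2$ and look for statements that hold for Lebesgue almost every $\ba$.

Koivusalo and Ram\'irez \cite{KR} treated cylinder targets with a fixed centre. They showed that the dimension is the zero of a modified singular value pressure, provided that $\phi^s(T_{uw})\ge D\phi^s(T_u)\phi^s(T_w)$ for all words $u,w$, and asked whether this condition can be dropped. B\'ar\'any and Troscheit \cite{BT} allowed arbitrary target cylinders and a connecting word of fixed length between $u$ and $w$. Their condition follows from suitable irreducibility assumptions; see also Mohammadpour and Park \cite{MP}. Koivusalo, Liao, Morris and Rams \cite{KLMR} proved the formula for completely reducible tuples, for centres that are typical for an ergodic measure, and with target lengths that may depend on the orbit. For general tuples, Feng, Lo and Ma \cite{FLM} showed that the projection of any analytic set of sequences has an almost surely constant dimension, which they expressed through a net measure. This leaves the problem of evaluating the constant for recurring sets, which we solve here.

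\begin{main}[An informal version of Theorem \ref{thm}]
For every tuple of invertible matrices of norm less than $1/2$ and every sequence of cylinder targets, the dimension of the recurring set is almost surely the supremum of those $s$ at which an explicit pressure $Q(s,\cB)$ is positive.
\end{main}

The pressure $Q$ is defined in \eqref{eq:Q}. It differs from the classical one for the following reason. The norm of a long product of upper triangular matrices is carried first by the upper diagonal entries and then by the lower ones, never the other way round. The classical pressure credits every visit to the targets with the gain from such a change. But a point that visits infinitely often has to undo the change between visits, and this may require passing through scales at which the set is too thin. The pressure $Q$ counts only the changes that can be undone. As a result, the question of \cite{KR} has a negative answer.

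\begin{coro}[An informal version of Corollaries \ref{cor:classical} and \ref{cor:example}]
The classical formula holds for all cylinder targets if the tuple is completely reducible, or if $\sum_i|\det T_i|\ge1$. It fails in general. There is a planar system in which the dimension stays constant while the exponential rate of shrinking runs through an interval.
\end{coro}

In the earlier works the upper bound comes from the natural cover. Here that cover is not optimal, and the upper bound is a substantial part of the proof. For the lower bound we use blocks joined by connecting words, as in \cite{BT,KLMR}. Connecting words go back to Feng \cite{Feng}, and the use of the Zariski topology to make one word serve several norms at once is due to Bochi and Morris \cite{BM}.

In \S\ref{sec:further} we write the formula out in the plane and extend it to the orbit-dependent targets of \cite{KLMR}, for all tuples and all centres. We also treat Euclidean balls as targets when the affinity dimension is less than one.

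\section{Shrinking targets, fractals, and symbolic dynamics}

Fix $m\ge2$ and $T_1,\dots,T_m\in GL_d(\RR)$ with $\sigma_+=\max_i\|T_i\|<1$. Let $\cA=\{1,\dots,m\}$ and let $\sigma$ be the left shift on $\cA^\NN$. The fractal $E_{\ba}$ is the image of the projection
\[
\pi(\bi)=\pi_{\ba}(\bi)=\sum_{n\ge0}T_{i_1}\cdots T_{i_n}a_{i_{n+1}}.
\]
Our targets are cylinders $B_k=[\bj_k]$, where $\bj_1,\bj_2,\dots$ are arbitrary finite words. We study
\[
R(\cB)=\{\bi\in\cA^\NN:\sigma^k\bi\in[\bj_k]\text{ for infinitely many }k\},\qquad \widetilde R(\cB)=\pi(R(\cB)).
\]
The setting of \cite{KR} is the case $\bj_k=\bj|_{\ell_k}$ with $\bj\in\cA^\NN$. If $\pi$ is injective, then $\widetilde R(\cB)$ is the recurring set to the targets $\pi[\bj_k]$ for the dynamics on $E_{\ba}$.

\section{List of notations}

\begin{itemize}
\item $u,v,w,y,z$ are finite words, $|w|$ is the length of $w$, and $[w]$ is its cylinder.
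\item $T_w=T_{w_1}\cdots T_{w_n}$ for $|w|=n$, and $f_w$ is defined in the same way.
\item $\bi|_n=i_1\cdots i_n$, and $\bi\wedge\bi'$ is the longest common prefix of $\bi$ and $\bi'$.
\item $J=(a,b]$ is an interval of integers, and $|J|=b-a$.
\item $V_l=\bigwedge^l\CC^d$, with its usual norm. Matrices act on $V_l$ by their exterior powers.
\item $c,C$ are positive constants that may change from line to line. Two quantities satisfy $\asymp$ if their ratio lies between such constants.
\end{itemize}

\section{The singular value function}

Fix $0<s<d$ and put $r=\lfloor s\rfloor$. If $\sigma_1(T)\ge\dots\ge\sigma_d(T)$ are the singular values of $T$, then
\[
\phi^s(T)=\sigma_1(T)\cdots\sigma_r(T)\sigma_{r+1}(T)^{s-r}=\|T\|_{V_r}^{r+1-s}\,\|T\|_{V_{r+1}}^{s-r}.
\]
This function is submultiplicative, and
\begin{equation}\label{eq:sing}
\phi^t(T_w)\le\sigma_+^{(t-s)|w|}\phi^s(T_w)\qquad(s<t).
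\end{equation}
We now break it into pieces.

\subsection{Types and arrows}

Let $G$ be the Zariski closure of $\{T_w\}$ in $GL_d(\CC)$. It is an algebraic group. Its identity component $G^0$ is an irreducible variety and an open normal subgroup of finite index \cite{Borel}. So the $T_w$ meet every coset of $G^0$, and those in $G^0$ are Zariski dense there.

Let $\cS_l$ be the set of isomorphism classes of composition factors of the $G^0$-module $V_l$. We call its elements {\bf types}, and regard the sets $\cS_l$ as disjoint. For $p,q\in\cS_l$ we define three spaces:
\begin{itemize}
\item $U_q$ is the smallest submodule of $V_l$ such that $V_l/U_q$ has no factor $q$;
\item $W_p$ is the largest submodule of $V_l$ that has no factor $p$;
\item $V_{pq}=(U_q+W_p)/W_p$.
\end{itemize}
If $V_{pq}\neq0$, we say that there is an {\bf arrow} $p\to q$. For $T\in G^0$, let $\|T\|_{pq}$ be the operator norm of $T$ on $V_{pq}$, and let $\|T\|_p$ be its norm on a fixed subquotient of $V_l$ of type $p$. When $V_{pq}\neq0$, both lie between $\|T^{-1}\|_{V_l}^{-1}$ and $\|T\|_{V_l}$.

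Let $\fA\subset\operatorname{End}(V_l)$ be the algebra spanned by $G^0$. We suppress the index $l$ when it is clear. By Wedderburn's principal theorem \cite{Pierce}, $\fA=\fS\oplus\fN$, where the radical $\fN$ is an ideal with $\fN^{2^d}=0$, and the unital subalgebra $\fS$ is a direct sum of full matrix algebras, one for each type. Denote their matrix units by $e^p_{ij}$ and put $e_p=e^p_{11}$. The largest coefficient of $T\in G^0$ in the $p$-block of $\fS$ has modulus $\asymp\|T\|_p$. A module has no factor $p$ exactly when $e_p$ annihilates it. Hence
\[
U_q=\operatorname{span}(\fA e_qV),\qquad W_p=\{\xi\in V:e_p\fA\xi=0\}.
\]
In particular $\sum_qU_q=V$, and $p\to p$ for every $p$. Moreover,
\begin{equation}\label{eq:pq}
\|T\|_{pq}\asymp\max_{X\in\fA,\ \eta\in U_q}\|e_pXT\eta\|\asymp\max_{X,Y\in\fA,\ \eta\in e_qV}\|e_pXTY\eta\|,
\end{equation}
where $X,Y,\eta$ have norm one. Indeed, all three expressions are seminorms on $\fA$ with kernel $\{T:TU_q\subset W_p\}$.

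\subsection{Weights and plans}

A {\bf weight} is a non-negative function $\lambda$ on $\cS_r\cup\cS_{r+1}$ with total mass $r+1-s$ on $\cS_r$ and $s-r$ on $\cS_{r+1}$. The weights form a convex polytope $\Delta$. A {\bf plan} is a non-negative function $\kappa$ on the arrows between these types whose marginals
\[
\kappa^-(p)=\sum_q\kappa(p,q),\qquad\kappa^+(q)=\sum_p\kappa(p,q)
\]
are weights. For $T\in G^0$ put
\[
\Phi_\lambda(T)=\prod_p\|T\|_p^{\lambda(p)},\qquad
\Psi_\kappa(T)=\prod_{p\to q}\|T\|_{pq}^{\kappa(p,q)},\qquad
\Theta_\lambda(T)=\prod_q\|T|_{U_q}\|^{\lambda(q)}.
\]
These functions are submultiplicative and at most $\phi^s(T)$. Since $\sum_qU_q=V$,
\begin{equation}\label{eq:theta}
\phi^s(T)\le C\max_{\lambda\in\Delta}\Theta_\lambda(T).
\end{equation}

To evaluate them on words, fix a set $\Gamma$ of coset representatives of $G^0$ in $G$ that contains the identity, and let
\[
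\Phi_\lambda^*(w)=\max\{\Phi_\lambda(gT_wg'^{-1}):g,g'\in\Gamma,\ gT_wg'^{-1}\in G^0\}.
\]
Define $\Psi^*_\kappa(w)$ in the same way. If $G$ is connected, these are just $\Phi_\lambda(T_w)$ and $\Psi_\kappa(T_w)$. Both are submultiplicative in $w$ and at most $C\sigma_+^{s|w|}$. Their logarithms are convex and $C(|w|+1)$-Lipschitz in $\lambda$ and $\kappa$, respectively. Therefore
\[
\cP(\lambda)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\Phi_\lambda^*(w)
\]
exists, is convex and Lipschitz, and is at most $\log m$. Put
\[
\Delta^+=\{\lambda\in\Delta:\cP(\lambda)>0\}.
\]
This relatively open set has finitely many components, because each contains a vertex of $\Delta$. To see this, note that a point of $\Delta^+$ which is not a vertex is interior to a segment with endpoints in faces of lower dimension. By convexity, $\cP$ is positive from that point to one of the endpoints.

Let $\leadsto$ be the smallest transitive relation on $\Delta^+$ such that
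\begin{itemize}
\item $\lambda\leadsto\lambda'$ whenever $\lambda$ and $\lambda'$ lie in the same component of $\Delta^+$;
\item $\kappa^-\leadsto\kappa^+$ whenever $\kappa$ is a plan with both marginals in $\Delta^+$.
\end{itemize}
This is reachability in a finite directed graph on the components. We call a plan $\kappa$ {\bf reversible} if $\kappa^-,\kappa^+\in\Delta^+$ and $\kappa^+\leadsto\kappa^-$. All these notions depend on $s$ and on the matrices, but not on the targets.

\section{The main result and its proof}

For $0<s<d$ define
\begin{equation}\label{eq:Q}
Q(s,\cB)=\sup_{\kappa\text{ reversible}}\Big\{\cP(\kappa^-)+\limsup_{k\to\infty}\frac1k\log\Psi^*_\kappa(\bj_k)\Big\},
\end{equation}
with $Q=-\infty$ if no plan is reversible. Let
\[
s_0=\sup\big(\{0\}\cup\{s\in(0,d):Q(s,\cB)>0\}\big).
\]

\begin{theorem}\label{thm}
Let $T_1,\dots,T_m$ be any invertible linear contractions of $\RR^d$, and let $\cB$ be any sequence of cylinders. Then $\dimH\widetilde R(\cB)\le s_0$ for every $\ba$. If $\max_i\|T_i\|<1/2$, then
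\[
\dimH\widetilde R(\cB)=s_0\qquad\text{for Lebesgue almost every }\ba\in\RR^{dm}.
\]
\end{theorem}

For comparison, the classical pressure is
\[
P(s,\cB)=\limsup_{k\to\infty}\frac1k\log\sum_{|w|=k}\phi^s(T_{w\bj_k}).
\]
Define $s_1$ from $P$ as $s_0$ was defined from $Q$. By \eqref{eq:sing}, $P(s,\cB)<0$ for $s_1<s<d$, so the natural cover gives $\dimH\widetilde R(\cB)\le s_1$, as in \cite{KR,BT}. Recall that a tuple is \emph{completely reducible} if $\RR^d$ is a direct sum of irreducible invariant subspaces.

\begin{corollary}\label{cor:classical}
Let $\max_i\|T_i\|<1/2$. Suppose that the tuple is completely reducible, or that $\sum_i|\det T_i|\ge1$. Then for every sequence of cylinders, $\dimH\widetilde R(\cB)=s_1$ for almost every $\ba$.
\end{corollary}

Both results are proved at the end of this section.

\subsection{Splitting a product}

Given $\bi\in\cA^\NN$, let $g_n\in\Gamma$ be the representative with $T_{\bi|_n}\in G^0g_n$. For $J=(a,b]$ put
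\[
H_J=H_{a,b}=g_aT_{i_{a+1}}\cdots T_{i_b}g_b^{-1}\in G^0.
\]
Then $H_{a,b}H_{b,n}=H_{a,n}$. The next lemma splits an initial stretch of this product into simple pieces, and leaves the final stretch, which will be a target, intact.

\begin{lemma}\label{lem:split}
For every $M\in\NN$ there is a constant $C$ with the following property. Let $\bi\in\cA^\NN$, $\lambda\in\Delta$ and $0\le n_0<\dots<n_M=b\le n$. There are a partition $\cJ$ of $(n_0,b]$ into at most $C$ intervals, each inside some $(n_t,n_{t+1}]$, and plans $\kappa_J$, $J\in\cJ$, with $\kappa_J^+=\lambda$, such that
\[
\Theta_\lambda(H_{0,n})\le Cn^C\,\Theta_{\lambda'}(H_{0,n_t})\,\Psi_{\kappa_{J'}}(H_{b,n})\prod_{J\in\cJ_t}\Phi_{\kappa_J^-}(H_J).
\]
Here $\cJ_t=\{J\in\cJ:J\subset(n_t,b]\}$, and the inequality holds for every $0\le t<M$, every $J'\in\cJ_t$ and every $\lambda'\in\{\lambda\}\cup\{\kappa_J^-:J\in\cJ_t\}$. For fixed $\lambda$, the plans come from a fixed finite set.
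\end{lemma}

\begin{proof}
Write $H_{k-1,k}=S_k(1+N_k)$ with $S_k\in\fS$ and $N_k\in\fN$. These elements come from a finite set. Multiply out the product over an interval $(a,a']\subset(0,n]$. A non-zero term contains fewer than $2^d$ factors $N_k$. They cut $(a,a']$ into intervals $J$, and the product of the $S_k$ over $J$ is the $\fS$-component of $H_J$. Expand each such component in the matrix units $e^p_{ij}=e^p_{i1}e_pe^p_{1j}$. This writes $H_{a,a'}$ as a sum of at most $Cn^C$ terms
\begin{equation}\label{eq:term}
\alpha\,X_0e_{p_1}X_1\cdots e_{p_h}X_h,\qquad|\alpha|\le C\prod_{i=1}^h\|H_{J_i}\|_{p_i},
\end{equation}
where $1\le h\le2^d$, the intervals $J_1,\dots,J_h$ partition $(a,a']$, and the $X_i\in\fA$ have norm at most one.

Fix a type $q$. Take a unit vector $\eta\in U_q$ at which $\|H_{0,n}|_{U_q}\|$ is attained, and put $\xi_M=H_{b,n}\eta$. Given $\xi_{t+1}\neq0$, expand $H_{n_t,n_{t+1}}$ as above and choose the term that contributes most to $H_{0,n_{t+1}}\xi_{t+1}$. Put $\xi_t=X_0e_{p_1}\cdots e_{p_h}X_h\xi_{t+1}$, and label each $J_i$ with $p_i$. Then $\xi_t\ne0$ and
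\[
\|H_{0,n_{t+1}}\xi_{t+1}\|\le Cn^C\|H_{0,n_t}\xi_t\|\prod_i\|H_{J_i}\|_{p_i}.
\]
If $p$ is any label used in $(n_t,b]$, then $\xi_t=Xe_pYH_{b,n}\eta$ with bounded $X,Y\in\fA$. Hence $\xi_t\in U_p\cap U_q$, and $\|\xi_t\|\le C\|H_{b,n}\|_{pq}$ by \eqref{eq:pq}. In particular $p\to q$. So if $p$ is such a label, and $p'$ is such a label or $q$, then
\[
\|H_{0,n}|_{U_q}\|\le Cn^C\,\|H_{0,n_t}|_{U_{p'}}\|\,\|H_{b,n}\|_{pq}\prod_{J\subset(n_t,b]}\|H_J\|_{p(q,J)},
\]
where $p(q,J)$ is the label of $J$.

By submultiplicativity, this remains true when we pass to the common refinement $\cJ$ of the partitions obtained for the different $q$. Let $\kappa_J$ give mass $\lambda(q)$ to the arrow $p(q,J)\to q$, for each $q$. Raising the inequalities to the powers $\lambda(q)$ and multiplying them proves the lemma.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
If $0<s<\dimH\widetilde R(\cB)$ for some $\ba$, then $Q(s,\cB)>0$.
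\end{proposition}

Assume the hypothesis, and choose $s'$ with $s<s'<\dimH\widetilde R(\cB)$. The set $\widetilde R(\cB)$ is analytic, so by Frostman's lemma \cite{BP} it carries a probability measure $\nu$ with $\nu(B(x,\rho))\le C\rho^{s'}$ for all balls. The map $\pi:R(\cB)\to\widetilde R(\cB)$ has a universally measurable right inverse \cite[Theorem 18.1]{Kechris}, which lifts $\nu$ to a measure $\mu$ on $R(\cB)$. Covering $f_w(E_{\ba})$ by balls of radius $\sigma_{\lfloor s'\rfloor+1}(T_w)$ gives
\begin{equation}\label{eq:frost}
\mu[w]\le\nu(f_w(E_{\ba}))\le C\phi^{s'}(T_w).
\end{equation}
Write $I_n=I_n(\bi)=-\log\mu[\bi|_n]$.

\begin{lemma}\label{lem:typical}
For $\mu$-almost every $\bi$ the following hold.
\begin{itemize}
\item[(a)] Uniformly in $\lambda\in\Delta$ and $0\le a<b\le n$, as $n\to\infty$,
\[
I_b-I_a+\log\Phi_\lambda(H_{a,b})\le(b-a)\cP(\lambda)+o(n).
\]
\item[(b)] $I_{k+|\bj_k|}-I_k\le2\log k$ for all large $k$ with $\sigma^k\bi\in[\bj_k]$.
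\end{itemize}
\end{lemma}

\begin{proof}
For fixed $\lambda$,
\[
\int e^{I_b-I_a}\Phi_\lambda(H_{a,b})\,d\mu\le\sum_{|u|=a}\mu[u]\sum_{|w|=b-a}\Phi^*_\lambda(w)=\sum_{|w|=b-a}\Phi^*_\lambda(w).
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely the integrand exceeds $b^3$ times the right side for only finitely many pairs $a<b$. This proves (a) for a countable dense set of $\lambda$. Uniformity follows by taking finite nets, since $\log\Phi_\lambda(H_{a,b})$ and $(b-a)\cP(\lambda)$ are $Cn$-Lipschitz in $\lambda$.

The set where (b) fails at time $k$ is a union of cylinders $[u\bj_k]$ with $|u|=k$ and $\mu[u\bj_k]<k^{-2}\mu[u]$. Its measure is at most $k^{-2}$, so Borel--Cantelli applies again.
\end{proof}

Fix one such $\bi\in R(\cB)$, with all $I_n$ finite, and put
\[
Z_n(\lambda)=I_n+\log\Theta_\lambda(H_{0,n}).
\]
This is an affine function of $\lambda$, and $Z_0=0$. By \eqref{eq:sing}, \eqref{eq:theta} and \eqref{eq:frost}, there is $\epsilon>0$ such that
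\begin{equation}\label{eq:Zmax}
\max_{\Delta}Z_n\ge\epsilon n\qquad\text{for all large }n.
\end{equation}
For fixed $M$, and in the notation of Lemma \ref{lem:split}, the last two lemmas give
\begin{equation}\label{eq:key}
Z_n(\lambda)\le Z_{n_t}(\lambda')+\sum_{J\in\cJ_t}|J|\,\cP(\kappa_J^-)+I_n-I_b+\log\Psi_{\kappa_{J'}}(H_{b,n})+o(n).
\end{equation}

Call a set $\cV\subset\Delta$ {\bf weak} if it is empty or $\limsup_n\frac1n\sup_{\cV}Z_n\le0$. Call $\cU\subset\Delta^+$ {\bf initial} if $\lambda\leadsto\lambda'\in\cU$ implies $\lambda\in\cU$. Initial sets are unions of components of $\Delta^+$, so there are finitely many of them. The next lemma says that an initial set which has once fallen behind never recovers.

\begin{lemma}\label{lem:dichotomy}
If $\cU$ is initial and not weak, then $\liminf_n\frac1n\sup_{\cU}Z_n>0$.
\end{lemma}

\begin{proof}
Suppose that the lower limit is at most $0$, and fix $0<\delta<\epsilon/2$. By uniform continuity there is $\zeta\in(0,1)$ such that, whenever $\cP(\lambda^*)>\delta/2$ and $\lambda''\in\Delta$, the segment from $\lambda^*$ to $(1-\zeta)\lambda^*+\zeta\lambda''$ lies in $\Delta^+$. Put $\theta=\zeta\delta/\log m$.

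Let $a$ be large with $\sup_{\cU}Z_a\le\delta a$. Let $a<n\le(1+\theta)a$ and $\lambda\in\cU$. Apply \eqref{eq:key} with $M=1$, $n_0=a$ and $b=n$. If $\lambda^*$ is the weight $\kappa_J^-$ of largest pressure, then
\[
Z_n(\lambda)\le\min\{Z_a(\lambda),Z_a(\lambda^*)\}+(n-a)\cP(\lambda^*)+o(n).
\]
If $\cP(\lambda^*)\le\delta/2$, it follows at once that
\begin{equation}\label{eq:step}
Z_n(\lambda)\le\delta a+\tfrac12\delta(n-a)+o(n).
\end{equation}
If $\cP(\lambda^*)>\delta/2$, then $\lambda^*\leadsto\lambda$. So $\cU$ contains $\lambda^*$ and every point $(1-\zeta)\lambda^*+\zeta\lambda''$. Let $\lambda''$ maximise $Z_a$. By \eqref{eq:Zmax},
\[
(1-\zeta)Z_a(\lambda^*)+2\zeta\delta a\le\delta a,\qquad\text{so}\qquad Z_a(\lambda^*)\le(1-\zeta)\delta a.
\]
Since $(n-a)\cP(\lambda^*)\le\zeta\delta a$, we obtain \eqref{eq:step} in this case too.

If $a$ is large enough, \eqref{eq:step} shows that $\sup_{\cU}Z_n\le\delta n$ for $n=\lfloor(1+\theta)a\rfloor$. We may therefore iterate. Using \eqref{eq:step} at the intermediate times, we get $\limsup_n\frac1n\sup_{\cU}Z_n\le\delta$. As $\delta$ is arbitrary, $\cU$ is weak, which is a contradiction.
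\end{proof}

\begin{lemma}\label{lem:extract}
Let $\cV$ be weak and let $\delta>0$. If $b$ is large enough, $n\ge b$, and $\lambda\in\Delta$ satisfies $Z_n(\lambda)\ge I_n-I_b+2\delta n$, then there is a plan $\kappa$ with
\[
\kappa^+=\lambda,\qquad\kappa^-\in\Delta^+\setminus\cV,\qquad b\,\cP(\kappa^-)+\log\Psi_\kappa(H_{b,n})\ge\delta n.
\]
\end{lemma}

\begin{proof}
Fix $M>2\delta^{-1}\log m$ and apply Lemma \ref{lem:split} with $n_t=\lfloor tb/M\rfloor$. Let $t$ be the largest index for which some $J\in\cJ_t$ has $\kappa_J^-\in\cV$, and let $\lambda'$ be this weight. If there is no such index, take $t=0$ and $\lambda'=\lambda$. In both cases $Z_{n_t}(\lambda')\le o(n)$.

The intervals inside $(n_t,n_{t+1}]$ contribute at most $\delta n/2+O(1)$ to the sum in \eqref{eq:key}. Hence, for every $J'\in\cJ_t$,
\begin{equation}\label{eq:late}
\sum_{J\subset(n_{t+1},b]}|J|\,\cP(\kappa_J^-)+\log\Psi_{\kappa_{J'}}(H_{b,n})\ge\tfrac32\delta n-o(n).
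\end{equation}
Since $\Psi_{\kappa_{J'}}(H_{b,n})\le C$, the sum is positive. Among its intervals, let $J'$ be one with the largest value of $\cP(\kappa_J^-)$. Then $\kappa_{J'}^-\in\Delta^+$, and $\kappa_{J'}^-\notin\cV$ by the choice of $t$. So $\kappa=\kappa_{J'}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
The set $\Delta^+$ is not weak. Otherwise Lemma \ref{lem:extract}, with $\cV=\Delta^+$ and $b=n$, would contradict \eqref{eq:Zmax}. So there is a minimal initial set $\cU$ that is not weak. Let $\cV$ be a maximal proper initial subset of $\cU$. Then $\cV$ is weak. Moreover, any two points of $\cU\setminus\cV$ are related by $\leadsto$. Indeed, for $\lambda\in\cU\setminus\cV$ the set $\cV\cup\{\lambda':\lambda'\leadsto\lambda\}$ is initial, and hence equals $\cU$.

By Lemma \ref{lem:dichotomy} there is $\delta>0$ with $\sup_{\cU}Z_n>3\delta n$ for all large $n$. Let $k$ be large with $\sigma^k\bi\in[\bj_k]$, and put $b=k$ and $n=k+|\bj_k|$. By Lemmas \ref{lem:typical}(b) and \ref{lem:extract}, there is a plan $\kappa_k$ with $\kappa_k^+\in\cU$, $\kappa_k^-\in\Delta^+\setminus\cV$ and
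\begin{equation}\label{eq:found}
k\,\cP(\kappa_k^-)+\log\Psi^*_{\kappa_k}(\bj_k)\ge\delta(k+|\bj_k|).
\end{equation}
Since $\kappa_k^-\leadsto\kappa_k^+$ and both $\cU$ and $\cV$ are initial, both marginals lie in $\cU\setminus\cV$. Thus $\kappa_k$ is reversible.

There are infinitely many such $k$, and \eqref{eq:found} shows that $|\bj_k|=O(k)$ along them. So the functions $\kappa\mapsto\cP(\kappa^-)+\frac1k\log\Psi^*_\kappa(\bj_k)$ are uniformly Lipschitz along these $k$. Pass to a Cauchy subsequence of $(\kappa_k)$ and fix a sufficiently late member $\kappa$ of it. This reversible plan gives $Q(s,\cB)\ge\delta/2$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
If $\sigma_+<1/2$ and $Q(s,\cB)>0$, then $\dimH\widetilde R(\cB)\ge s$ for almost every $\ba$.
\end{proposition}

For $A\in G$ and $\xi\in V_l$ put
\[
[A,\xi]=\max\{\|AX\xi\|:X\in\fA,\ \|X\|\le1\}.
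\]
Then
\[
\|A\xi\|\le[A,\xi]\le\|A\|_{V_l}\|\xi\|,\qquad[A,X\xi]\le\|X\|\,[A,\xi]\quad(X\in\fA).
\]
From now on, $M$ is twice the number of arrows.

\begin{lemma}\label{lem:connect}
There are $c>0$ and a finite set $\cF$ of words $v$ with $T_v\in G^0$ such that the following holds. For any $A\in G$ and any $M$ vectors $\xi_t\in V_{l_t}$, some $v\in\cF$ satisfies $\|AT_v\xi_t\|\ge c[A,\xi_t]$ for all $t$.
\end{lemma}

\begin{proof}
Consider $M$ linear maps $\Lambda_t$ of norm one from the algebra $\fA$ of $V_{l_t}$ to $V_{l_t}$. Each set $\{T\in G^0:\Lambda_t(T)\neq0\}$ is Zariski open and non-empty, because $G^0$ spans $\fA$. As $G^0$ is irreducible, these sets intersect, and the intersection contains some $T_v$. By compactness of the space of such $M$-tuples of maps, finitely many words $v$ suffice to ensure $\min_t\|\Lambda_t(T_v)\|\ge c$. Apply this to the normalisations of the non-zero maps $X\mapsto AX\xi_t$.
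\end{proof}

Let $L_{\cF}$ be the largest length of a word in $\cF$. A {\bf block set} is a non-empty set $\cW$ of words $u$ of a common length $L_{\cW}\ge1$, with $T_u\in G^0$.

The radical can cause cancellation in long products. The next lemma shows that this costs only a polynomial factor. It is important that $c_0$ does not depend on the block set.

\begin{lemma}\label{lem:tree}
There is $c_0>0$ with the following property. Let $\cW$ be a block set, let $w$ be a word, and let $\xi_t\in e_{p_t}V$ for $1\le t\le M$. Then there is an infinite tree of words with root $w$ such that:
\begin{itemize}
\item[(a)] every node $w'$ has at least $\#\cW/\#\cF$ children, all of the form $w'vu$ with $u\in\cW$ and the same $v\in\cF$;
\item[(b)] every node $w'=wv_1u_1\cdots v_nu_n$ satisfies, for all $t$,
\[
[T_{w'},\xi_t]\ge c_{\cW}\,c_0^n\,[T_w,\xi_t]\prod_{i=1}^n\|T_{u_i}\|_{p_t},
\]
where $c_{\cW}>0$ depends only on $\cW$.
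\end{itemize}
\end{lemma}

\begin{proof}
Fix $u\in\cW$ and a type $p$. Let $\alpha$ be the largest coefficient in the $p$-block of $T_u$, in position $(i,j)$ say. Then $|\alpha|\ge c\|T_u\|_p$, and
\[
e^p_{1i}T_ue^p_{j1}=\alpha(e_p+N)\qquad\text{with }N\in e_p\fN e_p.
\]
The element $K_{u,p}=(1+N)^{-1}\in1+\fN$ preserves $e_pV$. For $\xi\in e_pV$ we have $e^p_{1i}T_ue^p_{j1}K_{u,p}\xi=\alpha\xi$. Hence, for $A\in G$,
\[
[A,T_ue^p_{j1}K_{u,p}\xi]\ge c\|T_u\|_p[A,\xi].
\]
By Lemma \ref{lem:connect} there is $v\in\cF$ with
\begin{equation}\label{eq:onestep}
[AT_vT_u,K_{u,p}\xi]\ge c\|AT_vT_ue^p_{j1}K_{u,p}\xi\|\ge c_1\|T_u\|_p[A,\xi],
\end{equation}
simultaneously for $M$ given pairs $(p,\xi)$. The constant $c_1$ does not depend on $\cW$. One word $v$ serves for at least $\#\cW/\#\cF$ of the blocks $u$, and these blocks give the children.

Start with $A=T_w$ and the vectors $\xi_t$. On passing to a child, replace each vector $\xi$ by $K_{u,p}\xi$. After $n$ steps, \eqref{eq:onestep} gives
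\[
[T_{w'},K_{u_n,p_t}\cdots K_{u_1,p_t}\xi_t]\ge c_1^n[T_w,\xi_t]\prod_i\|T_{u_i}\|_{p_t}.
\]
The elements $K_{u,p}$ lie in a finite subset of $1+\fN$. So a product of $n$ of them has norm at most $C_{\cW}(n+1)^{2^d}\le C'_{\cW}2^n$. Take $c_0=c_1/2$.
\end{proof}

Define a continuous function on $\Delta$ by
\[
\gain_{\cW}(\lambda)=\min_{u\in\cW}\log\Big(c_0\,\Phi_\lambda(T_u)\frac{\#\cW}{\#\cF}\Big).
\]

\begin{lemma}\label{lem:blocks}
If $0<\beta<\cP(\lambda)$, there is a block set $\cW$ with $\gain_{\cW}(\lambda)>\beta(L_{\cW}+L_{\cF})$.
\end{lemma}

\begin{proof}
For $g\in\Gamma$ fix words $y_g,z_g$ with $T_{y_g}\in G^0g$ and $T_{z_g}\in g^{-1}G^0$. If the maximum defining $\Phi^*_\lambda(w)$ is attained at $(g,g')$, then
\begin{equation}\label{eq:pad}
T_{y_gwz_{g'}}\in G^0\qquad\text{and}\qquad\Phi_\lambda(T_{y_gwz_{g'}})\asymp\Phi^*_\lambda(w).
\end{equation}
Sort the words of length $n$ according to $(g,g')$ and the integer part of $\log\Phi^*_\lambda(w)$. There are $O(n)$ classes, so one of them contributes $e^{n\cP(\lambda)-o(n)}$ to $\sum_{|w|=n}\Phi^*_\lambda(w)$. For large $n$, the words $y_gwz_{g'}$ with $w$ in this class form the required set.
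\end{proof}

We cannot control the lengths of the connecting words, so we allow the targets to be hit slightly early. For $l\ge0$ let
\[
R_l=\{\bi\in\cA^\NN:\sigma^{k-l}\bi\in[\bj_k]\text{ for infinitely many }k\ge l\}.
\]

\begin{lemma}\label{lem:measure}
If $Q(s,\cB)>0$, there is a probability measure $\mu$ carried by $\bigcup_lR_l$ such that $\mu[w]\le C\phi^s(T_w)$ for all words $w$.
\end{lemma}

\begin{proof}
Fix a reversible plan $\kappa$ for which the expression in \eqref{eq:Q} is positive. Padding as in \eqref{eq:pad}, we find words $y,z$, numbers $\delta>0$ and $0<\beta<\cP(\kappa^-)$, and an infinite set $\mathcal K\subset\NN$ such that
\begin{equation}\label{eq:goodk}
T_{y\bj_kz}\in G^0,\qquad\beta k+\log\Psi_\kappa(T_{y\bj_kz})\ge\delta k\qquad(k\in\mathcal K).
\end{equation}
Let $\cW$ be the block set that Lemma \ref{lem:blocks} gives for $\kappa^-$ and $\beta$.

\emph{A cycle of plans.} Say that two weights are linked if some block set has positive gain at both. By Lemma \ref{lem:blocks}, each point of $\Delta^+$ is linked to all points in a neighbourhood of it. So any two points of one component are joined by a finite chain of links. Also, every weight is both marginals of a plan supported on the arrows $p\to p$. Since $\kappa^+\leadsto\kappa^-$, there are therefore plans $\kappa_0=\kappa,\kappa_1,\dots,\kappa_h=\kappa$ and block sets $\cW_1,\dots,\cW_h$ with
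\[
\gain_{\cW_t}(\kappa_{t-1}^+)>0,\qquad\gain_{\cW_t}(\kappa_t^-)>0\qquad(1\le t\le h).
\]
By inserting one more plan, with both marginals $\kappa^-$, we may assume that $\cW_h=\cW$. Extend both sequences with period $h$.

\emph{The construction.} We build a tree of words and divide the mass of each node equally among its children. The root is the empty word, with mass $1$. Call a node $w$ \emph{$t$-ready} if there are unit vectors $\eta_{pq}\in e_qV$, one for each arrow, with
\[
\mu[w]\le\prod_{p\to q}[T_w,\eta_{pq}]^{\kappa_t(p,q)}.
\]
The right side is at most $\phi^s(T_w)$. The root is $0$-ready. We show how to continue a $(t-1)$-ready node $w$, with vectors $\eta_{pq}$, to finitely many $t$-ready nodes.

If $h\nmid t$, let $\bb$ be the empty word. If $h\mid t$, let $\bb=y\bj_kz$, where $k\in\mathcal K$ will be chosen large in terms of $w$. By \eqref{eq:pq}, for each arrow there are a unit vector $\eta'_{pq}\in e_qV$ and elements $X_{pq},Y_{pq}\in\fA$ of norm one such that
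\[
\xi_{pq}=e_pX_{pq}T_{\bb}Y_{pq}\eta'_{pq}\in e_pV\qquad\text{satisfies}\qquad\|\xi_{pq}\|\ge c\|T_{\bb}\|_{pq}.
\]
Grow the tree of Lemma \ref{lem:tree} from $w$, using the block set $\cW_t$ and all the vectors $\eta_{pq}$ and $\xi_{pq}$. A node $w'$ of its $n$th generation has $\mu[w']\le\mu[w](\#\cF/\#\cW_t)^n$. Plans have total mass one, so
\begin{align}
\prod_{p\to q}[T_{w'},\eta_{pq}]^{\kappa_{t-1}(p,q)}&\ge c\exp\big(n\gain_{\cW_t}(\kappa_{t-1}^+)\big)\,\mu[w'],\label{eq:old}\\
\prod_{p\to q}[T_{w'},\xi_{pq}]^{\kappa_t(p,q)}&\ge c_w\exp\big(n\gain_{\cW_t}(\kappa_t^-)\big)\,\Psi_{\kappa_t}(T_{\bb})\,\mu[w'].\label{eq:new}
\end{align}
In \eqref{eq:old} we used that $w$ is ready, and $c$ depends only on the finitely many block sets. In \eqref{eq:new} we used $[T_w,\xi]\ge\|\xi\|/\|T_w^{-1}\|_V$, and $c_w>0$ depends on $w$ but not on $n$ or $k$. By \eqref{eq:old}, every such node satisfies $\mu[w']\le C\phi^s(T_{w'})$.

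We stop each branch at a node $w'$ specified below, and give $w'$ the single child $w'v\bb$. Here $v\in\cF$ is chosen by Lemma \ref{lem:connect} so that, for all arrows,
\[
[T_{w'v\bb},\eta'_{pq}]\ge\|T_{w'}T_vT_{\bb}Y_{pq}\eta'_{pq}\|\ge c[T_{w'},T_{\bb}Y_{pq}\eta'_{pq}]\ge c[T_{w'},\xi_{pq}].
\]
By \eqref{eq:new}, this child is $t$-ready as soon as
\begin{equation}\label{eq:need}
n\gain_{\cW_t}(\kappa_t^-)+\log\Psi_{\kappa_t}(T_{\bb})\ge C_w,
\end{equation}
where $C_w$ does not depend on $n$ or $k$.

If $h\nmid t$, then $\Psi_{\kappa_t}(T_{\bb})=1$, and we stop at a generation $n\ge1$ large enough for \eqref{eq:need}. If $h\mid t$, we stop each branch at its last node $w'$ with $|w'|\le k-|y|-L_{\cF}$. Then $n\ge k/(L_{\cW}+L_{\cF})-C'_w$. By \eqref{eq:goodk} and the choice of $\cW$, the left side of \eqref{eq:need} is at least $\delta k-C''_w$. So \eqref{eq:need} holds when $k$ is large. In this case $\bj_k$ is preceded by exactly $k-l$ letters, where $0\le l\le L_{\cW}+2L_{\cF}$.

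\emph{Conclusion.} The construction defines a probability measure $\mu$. Along every branch the chosen $k$ tend to infinity, and some value of $l$ occurs infinitely often. So $\mu$ is carried by $\bigcup_lR_l$.

We have $\mu[w]\le C\phi^s(T_w)$ at all nodes. A word lying between $w'$ and $w'v\bb$ has the same mass as $w'v\bb$, and a value of $\phi^s$ at least as large. Any other word of positive mass extends a node by boundedly many letters, which changes $\phi^s$ by a bounded factor. This proves the bound for all words.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We use the estimate of Falconer \cite[Lemma 3.1]{Fal} and Solomyak \cite[Proposition 3.1]{Sol}: if $\sigma_+<1/2$, $\rho>0$, and $t\in(0,d)$ is not an integer, then
\[
\int_{|\ba|\le\rho}\frac{d\ba}{|\pi_{\ba}(\bi)-\pi_{\ba}(\bi')|^t}\le\frac{C}{\phi^t(T_{\bi\wedge\bi'})}\qquad(\bi\ne\bi').
\]
The measure $\mu$ of Lemma \ref{lem:measure} has no atoms. For $t<s$, by \eqref{eq:sing},
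\[
\iint\frac{d\mu(\bi)\,d\mu(\bi')}{\phi^t(T_{\bi\wedge\bi'})}\le\sum_w\frac{\mu[w]^2}{\phi^t(T_w)}\le C\sum_{n\ge0}\sigma_+^{(s-t)n}<\infty.
\]
Hence $\pi_*\mu$ has finite $t$-energy for almost every $\ba$. Letting $t$ increase to $s$ along a sequence, we get $\sup_l\dimH\pi(R_l)\ge s$ for almost every $\ba$. Finally, prefixing any $l$ letters to a point of $R_l$ gives a point of $R(\cB)$. So $\widetilde R(\cB)$ contains an invertible affine image of each $\pi(R_l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Proposition \ref{prop:upper} gives $\dimH\widetilde R(\cB)\le s_0$. If $s_0>0$, apply Proposition \ref{prop:lower} along a sequence of values $s\to s_0$ with $Q(s,\cB)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
It suffices to show that $P(s,\cB)>0$ implies $Q(s,\cB)>0$. Along a sequence of $k$ that realises $P(s,\cB)>0$ we have $|\bj_k|=O(k)$. For each word $w\bj_k$ with $|w|=k$, use \eqref{eq:theta}, where the maximum is attained at a vertex of $\Delta$. Then apply Lemma \ref{lem:split} with $M=1$, $n_0=0$, $b=k$ and $n=k+|\bj_k|$, taking for $J'$ the interval with the largest $\cP(\kappa_J^-)$. There are polynomially many partitions and finitely many plans, so summing over $w$ gives
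\[
\sum_{|w|=k}\phi^s(T_{w\bj_k})\le e^{o(k)}\max_\kappa e^{k\cP(\kappa^-)}\Psi^*_\kappa(\bj_k),
\]
where the maximum is over a fixed finite set. Thus the expression in \eqref{eq:Q} is positive for some plan $\kappa$. In particular $\kappa^-\in\Delta^+$. It remains to see that $\kappa$ is reversible.

If the tuple is completely reducible, then $G^0$ is reductive, and so acts completely reducibly on each $V_l$. Then $\fN=0$, there are no arrows between distinct types, and $\kappa^+=\kappa^-$.

In the other case, note that $\|T\|_p\ge|\det T|/\|T\|_{V_{d-l}}$ for $p\in\cS_l$. Hence
\[
\Phi^*_\lambda(w)\ge c\,|\det T_w|\,\sigma_+^{-(d-s)|w|}.
\]
If $\sum_i|\det T_i|\ge1$, it follows that $\Delta^+=\Delta$, which is connected.
\end{proof}

\section{Some further observations}\label{sec:further}

\subsection{The plane, and a counterexample}

A planar tuple that is not covered by the first case of Corollary \ref{cor:classical} consists, in some basis, of upper triangular matrices that are not simultaneously diagonalisable. For an upper triangular $T$ with diagonal entries $\alpha,\gamma$, in this order, and for $0\le\theta\le\theta'\le1$, put
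\[
\phi^s_{\theta,\theta'}(T)=\big(|\alpha|^{1-\theta'}\|T\|^{\theta'-\theta}|\gamma|^{\theta}\big)^{\min\{s,2-s\}}|\det T|^{\max\{s-1,0\}},\qquad
\cP_s(\theta)=\log\sum_{i=1}^m\phi^s_{\theta,\theta}(T_i).
\]

\begin{corollary}\label{cor:plane}
For such a tuple and $0<s<2$,
\[
Q(s,\cB)=\sup\Big\{\cP_s(\theta)+\limsup_{k\to\infty}\frac1k\log\phi^s_{\theta,\theta'}(T_{\bj_k}):\ \cP_s>0\text{ on }[\theta,\theta']\Big\}.
\]
\end{corollary}

\begin{proof}
The invariant line has no $G^0$-invariant complement. Otherwise, averaging the projection onto the line over $G/G^0$ and taking its real part would diagonalise the tuple. Let $p$ be the type of the line and $q$ the type of the quotient.

Suppose that $p\ne q$. Then $U_p=W_q$ is the line, $U_q=\CC^2$ and $W_p=0$. The arrows in $\cS_1$ are $p\to p$, $p\to q$ and $q\to q$, with norms $|\alpha|$, $\|T\|$ and $|\gamma|$. A weight is described by the share $\theta$ of $q$ in the mass of $\cS_1$, and has pressure $\cP_s(\theta)$. A plan is a pair $\theta\le\theta'$, and $\Psi^*_\kappa(w)\asymp\phi^s_{\theta,\theta'}(T_w)$. Plans cannot decrease $\theta$. So a plan is reversible exactly when its marginals lie in one component of $\{\cP_s>0\}$.

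If $p=q$, then $|\alpha|=|\gamma|$ on $G$ and $V_{pp}=\CC^2$. Now $\cP_s$ is constant, and both sides reduce to the choice $[\theta,\theta']=[0,1]$.
\end{proof}

\begin{corollary}\label{cor:example}
Let $\omega=1/24$ and
\[
T_1=T_2=\begin{pmatrix}\omega^2&0\\0&\omega\end{pmatrix},\qquad
T_3=T_4=T_5=\begin{pmatrix}\omega&\omega^2\\0&\omega^2\end{pmatrix}.
\]
Let $\bj=111\cdots$ and $\bj_k=\bj|_{\lceil Lk\rceil}$. For every $L\in[0.18,\,0.23]$ we have $s_1>1/3$, whereas $\dimH\widetilde R(\cB)$ is at most $1/3$ for every $\ba$, and equals $1/3$ for almost every $\ba$.
\end{corollary}

\begin{proof}
The matrices do not commute, so Corollary \ref{cor:plane} applies. For $s\le1$ write $x=24^{-s}$. Then
\[
e^{\cP_s(\theta)}=2x^{2-\theta}+3x^{1+\theta}\ge\sqrt{24x^3},\qquad\phi^s_{\theta,\theta'}(T_1^n)=x^{(2-\theta')n}.
\]
Put $\psi(s)=\log(2x^2+3x)+L\log x$, which is decreasing in $s$. At $s=1/3$ we have
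\[
\log x=-1.059\ldots,\qquad\log(2x^2+3x)=0.247\ldots,\qquad\log(2x+3x^2)=0.052\ldots.
\]
Hence $\psi(1/3)>0$ for $L\le0.23$.

If $|w|=k-1$, the upper right entry of $T_wT_3T_1^n$ is at least $\omega^{n+2}$ times the upper left entry of $T_w$. Thus $P(s,\cB)\ge\psi(s)$, and so $s_1>1/3$.

For $s<1/3$ we have $24x^3>1$. So $\cP_s>0$ on $[0,1]$, and $Q(s,\cB)\ge\psi(s)>0$.

For $s=1/3$, the convex function $\cP_s$ has minimum $0$, attained at the point $\theta_0\in(0,1)$ where $x^{2-\theta_0}=1/4$. An admissible interval $[\theta,\theta']$ lies on one side of $\theta_0$. Therefore, for $L\ge0.18$,
\[
Q(1/3,\cB)\le\max\big\{\log(2x^2+3x)-L\log4,\ \log(2x+3x^2)+L\log x\big\}<0.
\]
Propositions \ref{prop:upper} and \ref{prop:lower} complete the proof.
\end{proof}

\begin{remark*}
The centre $\bj$ is a fixed point, so it is typical for an ergodic measure. The example meets every hypothesis of the main theorem of \cite{KR} except quasimultiplicativity, and the pieces $f_i(E_{\ba})$ are disjoint for an open set of $\ba$. It also shows that complete reducibility cannot be dropped from \cite{KLMR}.

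If the off-diagonal entry is replaced by $0$, the classical pressure at $s=1/3$ becomes
\[
\max\{\log(2x^2+3x)+2L\log x,\ \log(2x+3x^2)+L\log x\}<0,
\]
and the dimension falls below $1/3$. So the dimension of the recurring set depends on the off-diagonal entries, although the affinity dimension does not \cite{FM}.
\end{remark*}

\subsection{Targets that depend on the orbit}

Let $\tau$ be a function from finite words to $\NN$ with
\[
|\tau(uw)-\tau(u)-\tau(w)|\le C,\qquad\tau(w)\ge c|w|-C.
\]
Up to a bounded change, this includes the length functions of \cite{KLMR}. For $\bj\in\cA^\NN$ let
\[
R(\bj,\tau)=\{\bi:\sigma^k\bi\in[\bj|_{\tau(\bi|_k)}]\text{ for infinitely many }k\}.
\]
Let $\cP^\tau(\lambda)$ be the zero of the function
\[
\beta\mapsto\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\Phi^*_\lambda(w)e^{-\beta\tau(w)}.
\]
This function decreases with slopes bounded away from $0$ and $-\infty$. So $\cP^\tau$ is Lipschitz and has the same sign as $\cP$.

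\begin{theorem}
For every $\bj\in\cA^\NN$, Theorem \ref{thm} holds for $\pi(R(\bj,\tau))$, with $Q$ replaced by
\[
Q^\tau(s)=\sup_{\kappa\text{ reversible}}\Big\{\cP^\tau(\kappa^-)+\limsup_{k\to\infty}\frac1k\log\Psi^*_\kappa(\bj|_k)\Big\}.
\]
\end{theorem}

\begin{proof}
We begin with the upper bound. We have $\sum_{|w|=n}\Phi^*_\lambda(w)e^{-\cP^\tau(\lambda)\tau(w)}=e^{o(n)}$. So the proof of Lemma \ref{lem:typical} also gives (a) with $(b-a)\cP(\lambda)$ replaced by $\tau(i_{a+1}\cdots i_b)\cP^\tau(\lambda)$. Part (b) still holds, because the target at time $k$ is determined by $\bi|_k$. Lemma \ref{lem:dichotomy} is unchanged.

In \eqref{eq:late} use the new form of (a), and let $J'$ maximise $\cP^\tau(\kappa_J^-)$. The values of $\tau$ on these boundedly many intervals add up to at most $\tau(\bi|_b)+C$. So Lemma \ref{lem:extract} holds with $\tau(\bi|_b)\cP^\tau(\kappa^-)$ in place of $b\cP(\kappa^-)$. At a large hitting time $b$, with $k=\tau(\bi|_b)$ and $n=b+k$, we obtain a reversible plan with
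\[
k\,\cP^\tau(\kappa^-)+\log\Psi^*_\kappa(\bj|_k)\ge\delta k.
\]
The proof of Proposition \ref{prop:upper} then ends as before.

For the lower bound, take $\bj_k=\bj|_k$ and $0<\beta<\cP^\tau(\kappa^-)$ in \eqref{eq:goodk}. Choose $L'$ so that appending $vu$ to a word, with $v\in\cF$, increases $\tau$ by at most $\tau(u)+L'$. The sums $\sum_{|w|=n}\Phi^*_{\kappa^-}(w)e^{-\beta\tau(w)}$ grow exponentially. If in the proof of Lemma \ref{lem:blocks} we also sort the words by the value of $\tau$, we get a block set with
\[
\gain_{\cW}(\kappa^-)>\beta\big(\max_{\cW}\tau+L'\big).
\]
In Lemma \ref{lem:measure}, when $h\mid t$, stop each branch at its first node $w'$ with $\tau(w')\ge k-C_1$. Here the constant $C_1$ is so large that $\tau(w'vy)\le k$ for all $v\in\cF$. Then $n\ge k/(\max_{\cW}\tau+L')-C'_w$, so \eqref{eq:need} holds for large $k$. The word $w'vy$ is followed by $\bj|_k$, which begins with the required target. Hence $\mu$ is carried by $R(\bj,\tau)$, and the energy estimate applies.
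\end{proof}

\subsection{Balls as targets}

The second question in \cite{KR} concerns Euclidean balls, which have been treated for special families of self-affine sets \cite{BR,JK}. When the affinity dimension is less than one, they reduce to cylinders.

\begin{corollary}
Suppose that $\sigma_+<1/2$ and that $\sum_w\|T_w\|^t<\infty$ for some $t<1$. Let $\bj\in\cA^\NN$ and $\rho_k\in(0,1)$, and let $\ell_k$ be the least $\ell$ with $\|T_{\bj|_\ell}\|\le\rho_k$. Then for almost every $\ba$ the set
\[
\pi\{\bi:|\pi(\sigma^k\bi)-\pi(\bj)|\le\rho_k\text{ for infinitely many }k\}
\]
has Hausdorff dimension $s_0$, computed for the targets $[\bj|_{\ell_k}]$.
\end{corollary}

\begin{proof}
Restrict $\ba$ to a large ball. Let $\xi\in\RR^d$ be a unit vector and let $i_1\ne i_1'$. Consider the linear functional $\ba\mapsto\langle\xi,\pi(\bi)-\pi(\bi')\rangle$. As in \cite{Sol}, it is at least $2-2\sigma_+/(1-\sigma_+)>0$ when $a_{i_1}=\xi=-a_{i'_1}$ and the other $a_i$ vanish. So its modulus is at most $\delta$ only on a set of measure $O(\delta)$.

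For $\delta<1$, the minimal words with $\|T_w\|\le\delta$ number $O(\delta^{-t})$. Their cylinders cover $\cA^\NN$ and project to sets of diameter $O(\delta)$. Hence, for fixed $\xi$ and $\bi'$, the set of $\ba$ for which \emph{some} $\bi$ with $i_1\neq i_1'$ makes the modulus at most $\delta$ has measure $O(\delta^{1-t})$.

Apply this with $\bi'=\sigma^n\bj$, with $\xi$ a most expanded unit vector of $T_{\bj|_n}$, and with $\delta=c(n+1)^{-2/(1-t)}$. Sum over $n$ and let $c\to0$. For almost every $\ba$ we find $c>0$ such that
\[
|\pi(\bi)-\pi(\bj)|\ge c(n+1)^{-2/(1-t)}\|T_{\bj|_n}\|\qquad\text{whenever }|\bi\wedge\bj|=n.
\]
For such $\ba$ there is an integer $C$ such that each set $\{\bi:|\pi(\bi)-\pi(\bj)|\le\rho_k\}$ lies between the two cylinders about $\bj$ of lengths $\ell_k\pm\lceil C\log(\ell_k+1)\rceil$. A negative length is read as $0$.

Only those $k$ with $\ell_k=O(k)$ can make $Q$ positive, and for them the change of length alters $\log\Psi^*_\kappa$ by $O(\log k)$. So $s_0$ is the same for all these countably many sequences of cylinders, and Theorem \ref{thm} applies to each of them.
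\end{proof}

Two questions remain open here.
\begin{itemize}
\item What is the dimension for ball targets when the affinity dimension is at least one? A ball may then meet many cylinders far from $\bj$, and the last proof does not apply.
\item Does the formula for the self-recurrence sets of \cite{BT}, where the target is a prefix of the point itself, need a similar correction for tuples that are not completely reducible?
\end{itemize}

\end{document}
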